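\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,esint}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\Le}{\mathcal L}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ddc}{dd^c}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inj}{\operatorname{inj}}
\newtheorem*{thms}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Families of Ricci-flat K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p:X\to Y$ be a smooth family of polarized K3 surfaces over a base of any dimension. We show that the closed form obtained from the fiberwise Ricci-flat metrics becomes semipositive after adding the pull-back of a closed form that depends only on the periods. No bound on the diameter of the fibers is assumed. In particular, the universal family over the moduli space carries a K\"ahler metric which is Ricci-flat on every fiber. For projective fibrations, we obtain such a metric that extends across the singular fibers as a closed positive current.
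\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Let $p:X\to Y$ be a smooth proper family of K3 surfaces over a complex manifold, with an integral polarization of degree $2d$. By Yau's theorem, the polarization of each fiber contains a unique Ricci-flat K\"ahler form. These forms are the restrictions of a closed real $(1,1)$-form $\rho$ on $X$, the semi-Ricci-flat form, which is unique once we require $p_*\rho^3=0$ \cite[\S 3]{BCS}. In general $\rho$ is negative in some transverse directions, and one asks whether a closed form coming from $Y$ can make up for this. We answer the question for all such families. Below, $\om_{WP}$ is the Weil-Petersson form and $\ddc=i\partial\bar\partial$.

\begin{thms}
There are a constant $C=C(d)$ and a smooth function $F\le 0$ on the period domain of polarized K3 surfaces of degree $2d$, invariant under the modular group, such that the following holds for every family as above.
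\begin{enumerate}
\item[$\bullet$] The form $\rho+p^*(C\om_{WP}+\ddc F)$ is semipositive.
\item[$\bullet$] It is a K\"ahler form if the Kodaira-Spencer map is injective.
\item[$\bullet$] Assume that $p$ is the smooth part of a fibration $\overline X\to\overline Y$ between projective manifolds, polarized by a Hodge form $\om$ on $\overline X$, and let $\om_Y$ be a K\"ahler form on $\overline Y$. For $C'$ large, the class $\{\om+C'p^*\om_Y\}$ contains a closed positive current whose restriction to $X$ is a K\"ahler form, Ricci-flat on every fiber.
\end{enumerate}
In particular, the universal family of polarized K3 surfaces (with a level structure) carries a K\"ahler metric for which all the fibers are Ricci-flat.
\end{thms}

For canonically polarized fibers, the fiberwise K\"ahler-Einstein form is semipositive without any correction \cite{Sch}. The same was expected for Calabi-Yau fibers, in the class of a K\"ahler form of the total space, until Cao, Guenancia, P\u aun and Tosatti found a counterexample \cite{CGP}. The closest positive result is due to Braun, Choi and Schumacher \cite[Theorem 1]{BCS}. They prove, in any fiber dimension, that $\rho+Cp^*\om_{WP}\ge0$ \emph{provided that the Green functions of the fibers are uniformly bounded below}. This amounts to a diameter bound. It holds along degenerations with canonical singularities \cite{RZ}, but fails along every degeneration of K3 surfaces of type II or III \cite{LT}, hence on every moduli space of polarized K3 surfaces. The Theorem removes this assumption for K3 fibers. We do not treat fibers of higher dimension.

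Collapsing K3 metrics have been described by gluing constructions \cite{GW,HSVZ} and by compactness arguments \cite{SZ}, and their limits have been related to periods in \cite{OO}. The tori and the Gibbons-Hawking geometry that appear below are familiar from these works. What we need in addition is an estimate for harmonic forms that is uniform over the whole period domain.

\bigskip
\begin{center}\textbf{Outline of the proof.}\end{center}
\medskip

On a fiber of volume one, the geodesic curvature $c$ of $\rho$ solves
$$-\tfrac12\Delta c=|\eta|^2-\|\eta\|^2,$$
where $\eta$ is the anti-self-dual harmonic form representing the derivative of the period. If the fiber has diameter $D$, this gives $c\ge-CD^2\|\eta\|^2$. That is far too weak. Indeed, a closed form has a fixed integral over all complete curves of a given class, and such curves can run along a type II boundary component while $D\to\infty$. In these directions we need a bound independent of $D$. They correspond to integral classes of small Hodge norm, and we show that the harmonic forms of these classes have almost constant pointwise length. The steps are as follows.

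\begin{enumerate}
\item[\emph{Step} 1.] Estimate the diameter and the injectivity radius in terms of the periods, by comparison with a flat Kummer orbifold.
\item[\emph{Step} 2.] Show that a short class defines an elliptic fibration after hyperk\"ahler rotation. Where its fibers are smaller than the curvature radius, its harmonic form has constant length to all orders.
\item[\emph{Step} 3.] Obtain an $L^1$ estimate on the finitely many remaining balls, using a second elliptic fibration.
\item[\emph{Step} 4.] Deduce a lower bound for $c$, and construct a function $F$ whose Levi form compensates for it.
\item[\emph{Step} 5.] Extend the resulting form across the singular fibers.
\end{enumerate}

\section{Preliminaries}

\subsection{The geodesic curvature}
We rescale $\rho$ so that the fibers have Riemannian volume one. Let $S$ be a fiber. We identify $H^2(S,\R)$ with the space $H^+\oplus H^-$ of harmonic $2$-forms; the self-dual ones are parallel. We write $\langle\,,\rangle$ and $|\cdot|$ for the pointwise inner product and norm, $(\,,)$ and $\|\cdot\|$ for their $L^2$ versions, and a dot for the cup product.

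Let $\zeta$ be a $(1,0)$-vector of $Y$ at $p(S)$ and let $v$ be its lift which is $\rho$-orthogonal to $S$. The geodesic curvature $c=c(\zeta)$ is the value on $v$ of the Hermitian form $\rho$. If $\gamma$ is a real $(1,1)$-form on $Y$, then $\rho+p^*\gamma\ge0$ if and only if $c(\zeta)+\gamma(\zeta,\bar\zeta)\ge0$ for all $\zeta$.

Let $\Omega$ be a holomorphic $2$-form on $S$ with $\|\Omega\|=1$. By \cite[\S\S3-4]{BCS}, the tensor $\bar\partial v$ is harmonic and symmetric, and $-\frac12\Delta c=|\bar\partial v|^2-\|\bar\partial v\|^2$, where $\Delta$ is the Riemannian Laplacian. Thus $\eta=\bar\partial v\lrcorner\,\Omega$ lies in $H^-\otimes\C$ and $|\eta|=|\bar\partial v|$. The form $\eta$ is the derivative of the period map along $\zeta$, and $\om_{WP}(\zeta,\bar\zeta)=\|\eta\|^2$. Let $\G$ be the inverse of $-\Delta$ on functions of mean zero, and set for $\beta,\beta'\in H^-$
$$\nu(\beta,\beta')=\langle\beta,\beta'\rangle-(\beta,\beta'),\qquad U_\beta=\G\,\nu(\beta,\beta).$$
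The condition $p_*\rho^3=0$ says that $c$ has mean zero, so
\begin{equation}\label{c}
c=2U_{\mathrm{Re}\,\eta}+2U_{\mathrm{Im}\,\eta}.
\end{equation}

\subsection{Comparison geometry}
We write $|E|$ for the volume of $E\subset S$, and $kB$ for the ball concentric with $B$ and $k$ times as large. As $S$ is Ricci-flat, the Bishop-Gromov inequality and the linear volume growth of Calabi and Yau give
\begin{equation}\label{vol}
(t/t')^4\le |B(x,t)|/|B(x,t')|\le C\,t/t'\qquad(t\le t'\le\diam S).
\end{equation}
We freely use the Gaussian bounds for the heat kernel and its gradient, the scale-invariant mean value and $L^4$-$L^2$ Sobolev-Poincar\'e inequalities on balls \cite{LY,SC}, and cut-off functions with $|\nabla\chi|^2+|\Delta\chi|\le Ct^{-2}$ on balls of radius $t$ \cite{CC}. We also need the following three results, whose constants are universal.
\begin{enumerate}
\item[(CT)] There is $\ep_0>0$ such that $\int_{B(x,2t)}|\Rm|^2\le\ep_0$ implies $|\Rm|\le Ct^{-2}$ on $B(x,t)$ \cite{CT}.
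\item[(CN)] If $\gamma:[0,L]\to S$ is a minimizing geodesic, two balls of equal radius centered on $\gamma([L/4,3L/4])$ have volumes within a factor $C$ of each other \cite[\S3]{CN}.
\item[(CGT)] If $|\Rm|\le t^{-2}$ on $B(x,t)$, then $\inj(x)\ge C^{-1}t^{-3}|B(x,t)|$ \cite{CGT}.
\end{enumerate}
In (CN), the case of radii that are not small compared with $L$ follows from \eqref{vol}.

Let $G_x$ be the Green function: $-\Delta G_x=\delta_x-1$ and $\inf G_x=0$.

\begin{lemm}\label{green}
For every $x$ and every ball $B$ of radius $t$,
$$\Big(\fint_B(G_x-\inf_BG_x)^{3/2}\Big)^{2/3}\le Ct^2/|B|.$$
Hence $\|\G g\|_\infty\le Ct^2\|g\|_\infty$ if $g$ has mean zero and is supported in $B$. Moreover, if $\Delta u$ is a measure of total variation $V$, then $\int_B|u-\fint_Bu|\le Ct^2V$.
\end{lemm}

\begin{proof}
We use Maz'ya's truncation argument. Let $m$ be a median of $G_x$ on $2B$. The functions $\min((G_x-m)_\pm,h)$ have Dirichlet energy at most $h$ and vanish on half of $2B$. By the Sobolev-Poincar\'e inequality, the proportion of $2B$ where $|G_x-m|\ge h$ is at most $C(t^2/h|B|)^2$. This gives the required bound for $|G_x-m|$. Since $\Delta(m-G_x)\ge-1$, the mean value inequality gives $m-\inf_BG_x\le Ct^2/|B|$. The last two assertions follow from Green's formula.
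\end{proof}

\subsection{Short classes}
Let $\ell_1\le\ell_2\le\cdots$ be the successive minima of $\Lambda=H^2(S,\Z)$ for the norm $\|\cdot\|$, attained at $e_1,e_2,\dots$. As $\Lambda$ is isometric to its dual, $\ell_2\le C$. Put $\kappa=(2d)^{-1/2}$. By the Cauchy-Schwarz inequality, the integral classes of norm $<\kappa$ have zero cup product with each other and with the polarization. The orthogonal of the polarization has signature $(2,19)$, so $\ell_3\ge\kappa$. From now on, constants depend only on $d$ (and on $k$ for $C_k$), and $\asymp$ means equality up to such constants. We set
$$D=(\ell_1\ell_2)^{-1/2},\qquad b=\ell_2D=(\ell_2/\ell_1)^{1/2}.$$

We decompose $\beta\in H^-$ orthogonally as $\beta_1+\beta_2+\beta_3$, where $\beta_1$ is the projection on $\R e_1^-$ and $\beta_1+\beta_2$ is the projection on $\R e_1^-+\R e_2^-$. For $i=1,2$, we set $\beta_i=0$ instead if $\ell_i\ge\kappa$. Sections \ref{s:size} to \ref{s:lower} are devoted to the following estimate.

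\begin{theo}\label{main}
There is $\alpha\in(0,1)$ such that for all $\beta\in H^-$,
$$U_\beta\ge-C\big(b^{2-2\alpha}\|\beta\|^2+b^2\ell_2^{\alpha}\|\beta_2\|^2+D^2\|\beta_3\|^2\big).$$
\end{theo}

\section{Estimates on the size of the fibers}\label{s:size}

\subsection{The diameter}

\begin{prop}\label{diam}
One has $\diam S\asymp D$, and $|B(x,1/D)|\ge C^{-1}D^{-4}$ on a set of measure at least $3/4$.
\end{prop}

\begin{proof}
By the Torelli theorem, a Ricci-flat K3 metric of volume one is determined up to isometry by the $3$-plane $H^+\subset\Lambda_\R$. These planes fill the complement of a locally finite union of submanifolds of codimension three in the symmetric space of $O(3,19)$. Infinitesimal deformations are represented by trace-free tensors $h$, and $\|h\|_{L^2}$ is a fixed multiple of the invariant length \cite[12.K]{Bes}.

Let $p_s$ be the heat kernel. By Duhamel's formula, the derivative of $p_s(x,x)$ along $h$ is
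$$2\int_0^{s/2}\int_Sh\big(\nabla p_{s'}(x,\cdot),\nabla p_{s-s'}(x,\cdot)\big)\,ds'.$$
Here $|\nabla p_{s-s'}(x,\cdot)|\le Cs^{-1/2}p_s(x,x)$ and $\int|\nabla_zp_{s'}(x,z)|\,dx\le Cs'^{-1/2}$. So the derivative of $\int\log p_s(x,x)\,dx$ is at most $C\|h\|_{L^1}$ in absolute value, uniformly in $s$. As $p_{t^2}(x,x)\asymp|B(x,t)|^{-1}$, the quantity $\int\log|B(x,t)|\,dx$ changes by a bounded amount when $H^+$ moves a bounded distance.

We claim that $\ell_1$ and $\ell_2$ determine $H^+$ up to a bounded distance modulo $O(\Lambda)$, as long as $\ell_3$ is bounded below. This is classical reduction theory. If $\ell_1$ is bounded below, it is Mahler's compactness criterion. Otherwise $e_1$ is primitive and isotropic, so $\Lambda=U\oplus\Lambda'$ with $U$ a hyperbolic plane containing $e_1$. Then $H^+$ is the image of a plane compatible with this splitting under the Eichler transvection attached to some $a\in\Lambda'_\R$. The distance between the two planes is at most $C\ell_1\|a\|$, where $\Lambda'=e_1^\perp/e_1$ carries the quotient norm. We may change $a$ by an element of $\Lambda'$. This lattice is self-dual with first minimum at least $\ell_1/2$, so its covering radius is at most $C/\ell_1$. We may therefore assume that $H^+$ is split. We repeat the argument once in $\Lambda'$; what is left then varies in a compact set. The claim follows, since the even unimodular lattices of signatures $(2,18)$ and $(1,17)$ are unique.

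Now let $T$ be the rectangular torus with sides $(s_i)=(1/D,\ell_1D,\ell_2D,D)$. It has volume one, and its coordinate $2$-tori have Hodge norms $\ell_1,\ell_2,1,1,\ell_2^{-1},\ell_1^{-1}$. Together with the sixteen exceptional curves, they span a sublattice of fixed index in the lattice of the Kummer surface. Hence the first three minima of the period of $T/\pm1$ are comparable to $\ell_1,\ell_2,1$. This orbifold is a non-collapsed limit of smooth Ricci-flat metrics whose periods converge \cite{Kob}. We conclude that for all $t>0$,
$$\Big|\int_S\log|B(x,t)|\,dx-\sum_i\log\min(t,s_i)\Big|\le C.$$
Taking $t=\diam S$ gives $\diam S\ge D/C$. Taking $t=D$ gives a ball of radius $D$ and volume $\ge1/C$, so $\diam S\le CD$ by \eqref{vol}. Taking $t=1/D$ and using $|B(x,t)|\le Ct^4$ gives the last assertion.
\end{proof}

By Lemma \ref{green}, $\int G_x\le CD^2$, and therefore
\begin{equation}\label{trivial}
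U_\beta\ge-CD^2\|\beta\|^2.
\end{equation}
This proves Theorem \ref{main} when $\ell_1$ is bounded below. Until the end of \S\ref{s:lower} we assume that $\ell_1$ is small.

\subsection{Elliptic fibrations}\label{ell}
Let $e\in\Lambda$ be primitive with $\ep:=\|e\|<1$, so that $e^2=0$. Let $J_e$ be the parallel complex structure whose K\"ahler form $\om_e$ is a positive multiple of $e^+$. Then $e$ has type $(1,1)$ for $J_e$, and
$$e=\frac\ep2\,\om_e+\frac\ep{\sqrt2}\,\hat e,\qquad\hat e\in H^-,\quad\|\hat e\|=1,\quad e\cdot\om_e=\ep.$$

\begin{lemm}
The class $e$ is the class of the fibers of an elliptic fibration $f_e:(S,J_e)\to\mathbb P^1$.
\end{lemm}

\begin{proof}
By Riemann-Roch, $h^0(e)\ge2$. If an irreducible curve $E$ has $e\cdot E<0$, then $E^2=-2$. The reflection $e'=e+(e\cdot E)E$ is then an isotropic $(1,1)$-class with $\|e'\|=e'\cdot\om_e<\ep$. This contradicts $e\cdot e'=(e\cdot E)^2\ge1$. So $e$ is nef. If $e=M+E'$ is its decomposition into moving and fixed parts, $e^2=0$ forces $M^2=M\cdot E'=E'^2=0$, and $E'=0$ by Riemann-Roch. Hence $|e|$ has no base point and maps $S$ onto a curve. We conclude by Stein factorization and the primitivity of $e$.
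\end{proof}

The volume form of $S$ is the square of the modulus of a holomorphic $2$-form. Its conditional measure on a smooth fiber is therefore the translation invariant probability measure. We write $\bar g$ for the fiberwise average of a function $g$, and $m=(f_e)_*dV$. The area form of the fibers is $\ep q$ times the invariant measure, for a function $q$ with $\bar q=1$. Equivalently,
\begin{equation}\label{q}
f_e^*m\wedge\om_e=\ep q\,dV.
\end{equation}

\subsection{The injectivity radius}
Let $r(x)$ be the largest $r\le D$ such that $|\Rm|\le r^{-2}$ on $B(x,r)$. It is a $1$-Lipschitz function. As $\int|\Rm|^2$ is a topological constant, (CT) shows that for $t\le D$,
\begin{equation}\label{cover}
\{r<t\}\text{ is covered by at most }N\text{ balls of radius }Ct,
\end{equation}
with $N$ universal. Consequently, a ball of radius $t'\le CD$ contains a point where $r\ge t'/C$, and by \eqref{vol} the proportion of its volume where $r<t$ is at most $Ct/t'$.

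Put $\iota=\min(\inj,r)$. By the monotonicity formula, a complex curve through $x$ has area at least $\iota(x)^2/C$ in $B(x,\iota(x))$. Applying this to the fibers of $f_{e_1}$ gives
\begin{equation}\label{iup}
\iota\le C\sqrt{\ell_1}.
\end{equation}
The \emph{local cover} at $x$ is the map $\pi=\exp_x$ on $B(0,r(x)/2)\subset T_xS$. The pulled-back metric is Ricci-flat with bounded curvature, so it has uniform bounds in every $C^k$ norm at the scale $r(x)$. The next lemma is in the spirit of Gromov's estimates for almost flat manifolds.

\begin{lemm}\label{loops}
There are $\delta_0,K_0>0$ with the following properties.
\begin{enumerate}
\item[(a)] $\iota\asymp\iota(x)$ on $B(x,\delta_0r(x))$.
\item[(b)] Let $\Gamma=\pi^{-1}(x)\cap B(0,\delta_0r(x))$, and suppose that it has a shortest nonzero element $v$. There are classes $e(w)\in\Lambda$, $w\in\Gamma$, with $e(0)=0$ and
$$\big|\,\|e(w)-e(w')\|-|(w-w')\wedge v|\,\big|\le\tfrac1{10}|w-w'|\,|v|.$$
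\item[(c)] If $\iota(x)r(x)\ge K_0\ell_2$, then $|B(x,t)|\ge t/(C\iota(x)D^2)$ for $\ell_2/\iota(x)\le t\le D$. In particular, $\iota(x)\ge1/(CD)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Write $r=r(x)$. Each nonzero $w\in\pi^{-1}(x)$ with $|w|\ll r$ defines an isometric map $\hat w$ on $B(0,r/4)$ with $\hat w(0)=w$ and $\pi\circ\hat w=\pi$. It has no fixed point. It is given by $\hat w(z)=\exp_w(P_wAz)$, where $P_w$ is radial parallel transport and $A\in SU(2)$ is a holonomy element. Hence
$$|\hat w-A|+r|d\hat w-A|\le C|w|.$$
Now $A-1$ is a multiple of an orthogonal matrix. If $|A-1|$ were much larger than $|w|/r$, Brouwer's theorem applied to $(1-A)^{-1}(\hat w-A)$ would give a fixed point of $\hat w$. Thus
\begin{equation}\label{transl}
|d\hat w-1|\le C|w|/r.
\end{equation}
So $\hat w$ displaces every point of $B(0,r/C)$ by an amount comparable to $|w|$. Exchanging the roles of the two points gives (a).

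For (b), fix a small $\delta_1$ and take $\delta_0\ll\delta_1$. Distinct points of $\pi^{-1}(x)$ are at distance at least $|v|$. By \eqref{transl}, the points $\hat v(w)$ and $\hat w(v)$ are closer than that, so $\hat v$ and $\hat w$ commute. For $|z|\le\delta_1r$, a small disc bounded by the geodesic quadrilateral $z,\hat wz,\hat v\hat wz,\hat vz$ therefore projects to a torus in $B(\pi z,C\delta_0r)$. Its class $e(w)$ does not depend on $z$. Choose $z$ with $d(x,\pi z)=\delta_1r$. The tori based at $0$ are disjoint from those based at $z$, so $e(w)\cdot e(w')=0$ for all $w,w'$. Hence $\|e(w)-e(w')\|=\sqrt2\,\|e(w)^+-e(w')^+\|$.

Integrating the parallel forms over a disc bounded by $0,z,\hat vz,v$ defines a map $\Phi:B(0,\delta_0r)\to H^+$ with $\Phi(w)=e(w)^+$. When $z$ varies, the contributions of the side $[0,z]$ and of its image under $\hat v$ cancel. By \eqref{transl}, $d\Phi(u)=(u\wedge v)^++O(\delta_0|u||v|)$, and (b) follows.

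For (c), \eqref{iup} shows that $\iota(x)\ll r$, so $v$ exists and $|v|=2\iota(x)$. Put $t_0=\ell_2/\iota(x)$; then $|v|/C\le t_0\ll r$. If $|w|\le2t_0$, then $\|e(w)\|\le C\ell_2$, and there are at most $C\ell_2/\ell_1$ such classes. If $e(w)=e(w')$, then $w-w'$ is almost parallel to $v$, so each class comes from at most $Ct_0/|v|$ elements $w$. A point of $B(x,t_0)$ has no more preimages in $B(0,t_0)$ than $x$ has in $B(0,2t_0)$. Hence
$$|B(x,t_0)|\ge C^{-1}t_0^4\,\frac{\ell_1}{\ell_2}\,\frac{|v|}{t_0}\ge\frac{t_0}{C\iota(x)D^2}.$$
We conclude by \eqref{vol}, and we take $t=D$ for the last assertion.
\end{proof}

\begin{prop}\label{inj}
There are constants $n,K_1\ge1$ such that:
\begin{enumerate}
\item[(a)] if $r(x),r(x')\ge t\ge\sqrt{\ell_1}$, then $\iota(x)\le C(1+d(x,x')/t)^n\,\iota(x')$;
\item[(b)] if $r(x)\ge\lambda D\ge\sqrt{\ell_1}$, then $\iota(x)\ge\lambda^n/(CD)$;
\item[(c)] if $r(x)\ge K_1b$, then $\iota(x)\ge1/(CD)$.
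\end{enumerate}
\end{prop}

\begin{proof}
Join $x$ to $x'$ by a minimizing geodesic. By Lemma \ref{loops}(a), we may move both points inwards by $\delta_0t$. We then apply (CN) at dyadic distances from the two ends, $O(\log(2+d(x,x')/t))$ times, to balls of radius $\iota(x)/C\le t/2$. Together with (CGT), this gives (a).

By Proposition \ref{diam}, \eqref{cover} and (CGT), there is a point $x_0$ with $r(x_0)\ge D/C$ and $\iota(x_0)\ge1/(C_1D)$. So (a) implies (b).

For (c), enlarge $C_1$ so that it also serves in the last assertion of Lemma \ref{loops}(c). Choose points $x_j\in B(x,2^{-j}D)$ with $r(x_j)\ge2^{-j}D/C$, for $j=1,2,\dots$, ending with $x$ when $2^{-j}D\asymp r(x)$. If $\iota(x_j)\ge1/(C_1D)$, then $\iota(x_{j+1})\ge1/(CC_1D)$ by (a). For $K_1$ large, Lemma \ref{loops}(c) applies at $x_{j+1}$ and improves this to $1/(C_1D)$. We conclude by induction.
\end{proof}

\section{Harmonic forms where the curvature is small}

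We keep the notation of \S\ref{ell}. We say that $x$ is \emph{$e$-tame at scale} $t\le r(x)$ if
$$\delta:=\frac{\ep}{t\,\iota(x)}\le\delta_*,$$
where $\delta_*$ is a small constant. By \eqref{iup}, this implies $\iota(x)\le C\delta t$.

\subsection{The shape of the elliptic curves}

\begin{lemm}\label{tame}
Let $x$ be $e$-tame at scale $t$. Every fiber $E$ of $f_e$ that meets $B(x,\delta_0t/2)$ is smooth, and there is an isomorphism $\Psi:\C/L\to E$ with
$$\tfrac12\le|d\Psi|\le1,\qquad|\nabla^kd\Psi|\le C_kt^{-k},\qquad\diam(\C/L)\le C\delta t.$$
\end{lemm}

\begin{proof}
Write $\iota=\iota(x)$. The curve $E$ is connected and has area $\ep$. By Lemma \ref{loops}(a) and the monotonicity formula, its diameter in $S$ is at most $C\ep/\iota=C\delta t$.

Assume first that $E$ is smooth. As in Brody's lemma, normalize its uniformization by $\sup|d\Psi|=|d\Psi(0)|=1$. On discs of radius $t/C$, the harmonic map $\Psi$ lifts to the local cover, and elliptic estimates give the bounds on $\nabla^kd\Psi$. So the lift is an embedding with $|d\Psi|\ge\frac12$ on a disc of radius $t/C$ about $0$. In particular, the nonzero periods have length at least $\iota/C$. The image of this disc in $\C/L$ thus has area at least $C^{-1}\iota\min(t,\diam(\C/L))$. This area is at most $4\ep$, whence $\diam(\C/L)\le C\delta t$. Therefore $|d\Psi|\ge\frac12$ everywhere.

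By passing to the limit, the support of any fiber meeting $B(x,\delta_0t/2)$ is the image of an immersed elliptic curve. It is thus irreducible of geometric genus one. The fiber is reduced because $e$ is primitive, and its arithmetic genus is one. So it is smooth.
\end{proof}

All the partial derivatives of a function $g$ on $\C/L$ have mean zero. By induction on $k$, we get for these fibers
\begin{equation}\label{avg}
|g-\bar g|\le C_k(\delta t)^k\sup|\nabla^kg|.
\end{equation}
In particular,
\begin{equation}\label{q1}
|q-1|\le C_k\delta^k.
\end{equation}

\subsection{A pointwise estimate}
For $\beta\in H^-$, put $[\beta]_{x,t}=\|\beta\|+(\fint_{B(x,t)}|\beta|^2)^{1/2}$. If $t\le r(x)$, the Bochner formula, the mean value inequality and elliptic estimates on the local cover give $|\nabla^k\beta|\le C_kt^{-k}[\beta]_{x,t}$ on $B(x,t/4)$.

\begin{prop}\label{W}
Let $\beta\in H^-$ and $\nu=\nu(\hat e,\beta)$. There is a continuous function $W$ on $S$ with $\Delta W=q\bar\nu$ such that, if $x$ is $e$-tame at scale $t$, then at $x$
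$$|\nu|+|\bar\nu|+t^{-1}|\nabla W|+t^{-2}|W|\le C_k\,\delta^k\,[\hat e]_{x,t}[\beta]_{x,t}\qquad\text{for all }k.$$
\end{prop}

\begin{proof}
The form $\beta^\sharp=\beta+(\hat e,\beta)\,\om_e/\sqrt2$ is closed, of type $(1,1)$ for $J_e$, and satisfies $e\wedge\beta^\sharp=-\frac{\ep}{\sqrt2}\nu\,dV$. In particular, its integral over the fibers of $f=f_e$ vanishes. Write $e=f^*m_0+\ddc u$ with $m_0$ and $u$ smooth, and put $w=f_*(u\beta^\sharp)$. This is a continuous function on $\mathbb P^1$, and
$$\ddc w=f_*(e\wedge\beta^\sharp)=-\tfrac{\ep}{\sqrt2}\,\bar\nu\,m.$$
The right-hand side has no atoms. By \eqref{q}, the function $W=-f^*w/(\sqrt2\,\ep^2)$ solves $\Delta W=q\bar\nu$ on $S$ in the sense of distributions.

Put $M=[\hat e]_{x,t}[\beta]_{x,t}$ and let $E$ be a fiber meeting $B(x,\delta_0t/2)$. The form $e|_E=\ddc(u|_E)$ has integral zero, so \eqref{avg} bounds it by $C_k\delta^k\ep[\hat e]_{x,t}$. Hence $|u-\bar u|\le C_kt^2\delta^k\ep[\hat e]_{x,t}$ on $E$. Since $w=\int_E(u-\bar u)\beta^\sharp$, we get on $B(x,\delta_0t/2)$
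$$|W|\le C_kt^2\delta^kM,\qquad|\Delta W-\nu|\le C_k\delta^kM,$$
where the second inequality comes from \eqref{avg} and \eqref{q1}.

The function $\nu$ is $CM/t$-Lipschitz on that ball. Suppose that $\pm\nu(x)=\theta M$ with $\theta\ge4C_k\delta^k$. Then $\pm\Delta W\ge\theta M/4$ on $B(x,\theta t/C)$. As $\Delta d(x,\cdot)^2\le8$, the maximum principle shows that $W$ oscillates by at least $\theta^3t^2M/C$ there. So $\theta^3\le C_k'\delta^k$. Since $k$ is arbitrary, this is the required bound for $\nu(x)$, and it holds in the same way at the nearby points. The bounds for $\bar\nu$ and $\nabla W$ follow.
\end{proof}

\begin{coro}\label{first}
There is $\alpha_1>0$ such that $\int_S|\nu(\hat e_1,\beta)|\le C\ell_1^{3\alpha_1}\|\beta\|$ for all $\beta\in H^-$.
\end{coro}

\begin{proof}
Let $\lambda=\ell_1^{1/(n+2)}$ and $Z=\{r<\lambda D\}$, so that $|Z|\le C\lambda$. By Proposition \ref{inj}(b), the points outside $Z$ are $e_1$-tame at scale $t=\lambda D$, with $\delta\le C\lambda$. By \eqref{vol}, $[\beta]_{x,t}\le C\lambda^{-2}\|\beta\|$. Hence $|\nu(\hat e_1,\beta)|\le C\lambda\|\beta\|$ outside $Z$. For $\beta=\hat e_1$, this gives $\int_Z|\hat e_1|^2\le C\lambda$. By Cauchy-Schwarz, $\int_Z|\nu(\hat e_1,\beta)|\le C\sqrt\lambda\,\|\beta\|$.
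\end{proof}

\section{Harmonic forms where the curvature concentrates}

In this section $\ell_2$ is small. Then $e_1,e_2$ is a basis of a primitive sublattice $\Pi$ which contains every integral class of norm $<\kappa$. The projection of $\Pi_\R$ onto its image $\Pi^-\subset H^-$ is a similarity. We let $e$ be one of the three primitive classes
$$e_2,\qquad e_2\pm\lfloor\ell_2/\ell_1\rfloor e_1.$$
Their norms lie in $[\ell_2,2\ell_2]$, and the angles between the lines they span are bounded below. So a linear or quadratic form on $\Pi^-$ is controlled by its values on the three vectors $\hat e$. By Proposition \ref{inj}(c), a point with $r(x)\ge t\ge Cb$ is $e$-tame at scale $t$, with $\delta\le Cb/t$.

\subsection{Admissible balls}
By \eqref{cover} and the pigeonhole principle, there is $C_0$ with the following property. For $t_0\le D$, the union of $\{r<t_0\}$ and of any one ball of radius $t_0$ is covered by at most $N+1$ balls $\frac13B_j$, where the $B_j$ have a common radius in $[t_0,C_0t_0]$ and the $3B_j$ are disjoint.

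We call a ball $B$ of radius $t\ge K_2b$ \emph{admissible} if $r\ge t/C_0$ on its collar $3B\smallsetminus\frac13B$. The balls $B_j$ above are admissible when $t_0\ge K_2b$. We take $K_2$ so large that the points of the collar are $e$-tame at scale $t/C_0$, that Lemma \ref{loops}(c) applies to them, and that the fibers through them have diameter much less than $t/C_0$. Put $[\beta]=\sup\{[\beta]_{x,t}:x\in S,\ t\ge b\}$.

\begin{lemm}\label{energy}
If $B$ is admissible of radius $t$, then for all $\beta\in H^-$
\begin{equation}\label{mean}
\Big|\fint_B\nu(\hat e,\beta)\Big|\le C_k(b/t)^k\,[\hat e][\beta].
\end{equation}
Moreover $[\beta]\le C\|\beta\|$ for $\beta\in\Pi^-$, and $[\beta]\le C\ell_2^{-3/4}\|\beta\|$ for $\beta\in H^-$.
\end{lemm}

\begin{proof}
Let $\chi$ be a cut-off function equal to $1$ on $\frac12B$ and supported in $\frac23B$. Then $\int\chi q\bar\nu=\int W\Delta\chi$. The fibers contained in $\frac12B$ contribute equally to $\int\chi q\bar\nu$ and to $\int_B\nu$. The other fibers meeting $B$ lie in the collar. So \eqref{mean} follows from Proposition \ref{W}.

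Let $K\ge K_2$. A ball of radius $t_0\in[Kb,D]$ lies in an admissible ball of comparable radius. By \eqref{mean} with $k=5$, the mean of $|\hat e|^2$ on it is at most $C+CK^{-5}[\hat e]^2$. By \eqref{vol}, $[\hat e]^2\le CK^4+CK^{-1}[\hat e]^2$. Taking $K$ large gives $[\hat e]\le C$.

Finally, every ball of radius $Cb$ contains a point at which Lemma \ref{loops}(c) applies with some $t\asymp b$. By \eqref{iup}, balls of radius $b$ thus have volume at least $b/(C\sqrt{\ell_1}D^2)=\ell_2^{3/2}/C$. This gives the last bound.
\end{proof}

\subsection{An $L^1$ estimate}
Put $\mu=\max(\ell_2,\ell_1/\ell_2)\le1$.

\begin{prop}\label{L1}
There is $\sigma\in(0,1/34)$ such that, if $B$ is an admissible ball of radius $t\asymp b\mu^{-\sigma}$, then
$$\fint_B|\nu(\beta,\beta)|\le C\mu^{9\sigma}\|\beta\|^2\qquad\text{for all }\beta\in\Pi^-.$$
\end{prop}

\begin{proof}
We may take $\beta=\hat e$ and, by Lemma \ref{energy}, assume that $\mu$ is small. Write $\nu=|\hat e|^2-1$ and $\lambda=\mu^{18\sigma}$. The small number $\sigma$ will depend only on $n$. Taking $k\ge1/\sigma$ in Proposition \ref{W} and in \eqref{mean}, we have
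\begin{equation}\label{collar}
|\nu|\le C\mu\ \text{ on the collar},\qquad\Big|\fint_B\nu\Big|\le C\mu.
\end{equation}
So it is enough to show that $\fint_B\nu_-\le C\sqrt\lambda$. Let $\iota_0\ge1/(CD)$ be the value of $\iota$ at a point of $\partial B$, and put $S_s=3B\cap\{r\ge st\}$. Note that $\sqrt{\ell_1}\le b\sqrt\mu$. By Proposition \ref{inj}(a),
\begin{equation}\label{harn}
C^{-1}s^n\iota_0\le\iota\le Cs^{-n}\iota_0\quad\text{on }S_s,\qquad\text{for }\sqrt\mu\le s\le 1/C_0.
\end{equation}

Suppose first that $\iota_0D\ge\lambda^{-n-2}$. The points of $S_\lambda$ are then $e$-tame at scale $\lambda t$, with $\delta\le C\lambda$, and $[\hat e]_{x,\lambda t}\le C\lambda^{-2}$. So $|\nu|\le C\lambda$ on $S_\lambda$. Since $\nu\ge-1$ and $|B\smallsetminus S_\lambda|\le C\lambda|B|$, we are done.

From now on $\iota_0D\le\lambda^{-n-2}$. By Lemma \ref{loops}(c),
\begin{equation}\label{B}
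|B|\ge\lambda^{n+2}t/(CD).
\end{equation}
Put $s=\lambda^{2n+6}$. We write $\lesssim$ for an inequality up to a factor $C\lambda^{-n'}$, where $n'$ depends only on $n$. For $\sigma$ small, such factors are absorbed by $\mu^{1/8}$. We shall use that $t\ell_1D=t/b\le C\lambda^{-1}$.

\smallskip
\emph{a. An almost parallel line field.} By \eqref{harn}, each $x\in S_s$ is $e_1$-tame at scale $st$, with $\delta\lesssim\ell_1/\ell_2\le\mu$. Let $p_1,p_2$ be a reduced basis of the lattice $L$ of the fiber of $f_{e_1}$ through $x$, so that $|p_1||p_2|\asymp\ell_1$. The lift of $\Psi$ maps $p_1,p_2$ to elements $w_1,w_2\in\pi^{-1}(x)$. One of them makes an angle of at least $\pi/8$ with the line spanned by the vector $v$ of Lemma \ref{loops}(b). Its class $e(w_i)$ is nonzero, so $\ell_1\le C|v||p_2|$. Hence $|p_1|\asymp\iota(x)$. The modulus $M=\mathrm{Im}(p_2/p_1)$ of the fiber therefore satisfies $M\asymp\ell_1/\iota^2$ and $M^{-1}\lesssim\ell_2\le\mu$.

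Let $\xi$ be the vector field along these fibers whose time-one flow is the translation by $p_1$. It is defined up to sign, it is holomorphic for $J_{e_1}$, and $|\xi|^2=q_1\ell_1/M$, where $q_1$ is the function $q$ of $f_{e_1}$. The $j$-invariant has degree at most $24$, and the part $\{M>M_0\}$ of the modular curve has hyperbolic area $1/M_0$. So for $M_0>1$,
$$\int_{\{M>M_0\}}|\nabla\log M|^2\,dV\le24\,\ell_1/M_0.$$
Let $B'$ be a ball of radius $st/C$ centered in $S_s$. By the Poincar\'e inequality and \eqref{B}, the variance of $\log M$ on $B'$ is $\lesssim\mu$. Together with \eqref{q1}, this shows that the mean oscillation of $|\xi|^2$ on $B'$ is $\lesssim\sqrt\mu\,\iota^2$. Integrating the Bochner formula $\Delta|\xi|^2=2|\nabla\xi|^2$ against a cut-off function gives $\fint_{B'/2}|\nabla\xi|^2\lesssim\sqrt\mu\,\iota^2/t^2$. Let $\theta$ be the area form of the $J_e$-complex line orthogonal to $\xi$. Summing over the balls $B'$, we get
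\begin{equation}\label{par}
\int_{S_s}|\nabla\theta|\lesssim\mu^{1/4}|B|/t.
\end{equation}

By lifting $\Psi$, one sees that each point of $B'$ has at least $(st)^2/(C\ell_1)$ preimages in a ball of radius $st$ of the local cover. Thus $|B'|\le C\ell_1(st)^2$. By \eqref{cover} and \eqref{vol}, the same bound holds for $|2B\smallsetminus S_{2s}|$. Let $\chi_1$ be a Lipschitz cut-off function of $r$, equal to $0$ for $r\le st$ and to $1$ for $r\ge2st$. By \eqref{B},
\begin{equation}\label{hole}
\int_{2B}|\nabla\chi_1|\le C\ell_1st\le C\lambda^{n+3}|B|/t.
\end{equation}

\smallskip
\emph{b. On the collar, $\xi$ is almost tangent to the fibers of $f_e$.} Let $J$ be a parallel complex structure whose K\"ahler form $\om_J$ is orthogonal to $\Pi$. Then $\om_J$ is the real part of a holomorphic $2$-form for $J_{e_1}$. So $\xi\lrcorner\,\om_J$ is the real part of the pull-back by $f_{e_1}$ of a holomorphic $1$-form, and it is closed.

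Let $E$ be a fiber of $f_e$ meeting $2B\smallsetminus B$. Pass to a double cover of $E$ if necessary to fix the sign of $\xi$. The homology of $E$ is generated by loops of length at most $C\ell_2/\iota$. The orbits of $\xi$ through such a loop sweep out a torus of area at most $C\ell_2$. Its class is isotropic, because a loop can be displaced from itself in the three-dimensional space of orbits. This class thus has norm at most $C\ell_2<\kappa$, and it lies in $\Pi$. It follows that $\xi\lrcorner\,\om_J$ has no periods on $E$.

By \eqref{avg}, the restriction of $\xi\lrcorner\,\om_J$ to $E$ is $O(\mu|\xi|)$. As $TE$ is invariant under $J_e$, it is orthogonal to both $J\xi$ and $J_eJ\xi$, up to an angle $O(\mu)$. So it makes an angle $O(\mu)$ with the plane spanned by $\xi$ and $J_e\xi$.

By \eqref{q} and \eqref{q1}, nearby fibers in the collar are equidistant up to a bounded factor. Hence there is a $C/t$-Lipschitz function $\chi_0$ with values in $[0,1]$, constant on the fibers of $f_e$, equal to $1$ on $B$ and supported in $\frac32B$. We have shown that
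\begin{equation}\label{out}
|d\chi_0\wedge\theta|\le C\mu/t.
\end{equation}

\smallskip
\emph{c. A primitive of $e$.} The fibers of $f_e$ contained in $\{r<K_2b\}$ fill a volume at most $Cb/D$. On the other fibers, $|q-1|\le C(b/r)^2$. So $\int_S|q-1|\le Cb/D$.

Let $m'$ be obtained from $m$ by moving the mass of $f_e(2B)$, which is at most $|3B|$, to a point outside $f_e(2B)$. Solve $e+\ddc u=f_e^*m'$. By \eqref{q}, the measure $\Delta u$ has total variation at most $C\ep t/D$. By Lemma \ref{green} and \eqref{B}, the mean oscillation of $u$ on $2B$ is at most $C\ep t^2\lambda^{-n-2}$. On $2B$ we have $e=-\ddc u$ and $\Delta u=-2\ep$, so $|\nabla u|^2$ is subharmonic there. The Caccioppoli and mean value inequalities give
$$e=da\quad\text{on }\tfrac32B,\qquad|a|\le C\ep t\lambda^{-n-2}.$$

\smallskip
\emph{d. Conclusion.} Put $\chi=\chi_0\chi_1$. An anti-self-dual form of length one takes values at most $1/\sqrt2$ on unit $2$-planes, so $e\wedge\theta\ge\frac\ep2(1-|\hat e|)\,dV$. By Stokes' formula and \eqref{par}--\eqref{out},
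$$\frac\ep2\int\chi(1-|\hat e|)\le\int a\wedge d(\chi\theta)\le C\ep\lambda|B|.$$
On the other hand, $\int\chi\nu\le\int\chi_0\nu+|2B\smallsetminus S_{2s}|\le C\lambda|B|$ by \eqref{collar}. Since $(|\hat e|-1)^2=\nu+2(1-|\hat e|)$, we get $\int\chi(|\hat e|-1)^2\le C\lambda|B|$. Hence $\fint_B\nu_-\le C\sqrt\lambda$.
\end{proof}

\section{A lower bound for the geodesic curvature}\label{s:lower}

\begin{prop}\label{second}
Assume that $\ell_2$ is small, and write $\beta=\beta'+\beta_3$ with $\beta'=\beta_1+\beta_2\in\Pi^-$. Then
$$U_\beta\ge-C\big(b^2\mu^\sigma\|\beta'\|^2+D^2\|\beta_3\|^2\big).$$
\end{prop}

\begin{proof}
Put $R=K_2b\mu^{-\sigma}$. Cover $\{r<R\}$ by balls $\frac13B_j$, where the $B_j$ are admissible of radius $\asymp R$ and the $3B_j$ are disjoint. Let $\beta''\in H^-$ and $\nu=\nu(\beta',\beta'')$, let $\nu_j$ be the mean of $\nu$ on $B_j$, and put $M=\|\beta'\|[\beta'']$. By \eqref{mean}, $|\nu_j|\le C\mu M$. We claim that
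\begin{equation}\label{loc}
\Big\|\G\Big(\nu-\sum_j1_{B_j}(\nu-\nu_j)\Big)\Big\|_\infty\le C\mu R^2M.
\end{equation}

By linearity we may take $\beta'=\hat e$. Let $\psi$ be a cut-off function equal to $0$ on the $\frac12B_j$ and to $1$ outside the $\frac23B_j$. By Proposition \ref{W}, $|\psi W|\le C\mu R^2M$. It remains to bound $\G g$, where
$$g=\nu-\sum_j1_{B_j}(\nu-\nu_j)-\Delta(\psi W).$$
Let $Z_j\subset2B_j$ be the union of the fibers of $f_e$ that meet $B_j$. On $Z_j$ we have $|g|\le C\mu M$. Moreover $\int_{Z_j}g=0$, because $\int_{Z_j}\Delta(\psi W)=\int_{Z_j}q\bar\nu=\int_{Z_j}\nu$. On each of the remaining fibers, $g=\nu-q\bar\nu$ has average zero, and $|g|\le C\mu(R/r)^3M$.

Group these remaining fibers according to the interval $[2^iR,2^{i+1}R)$ that contains their minimum of $r$. By \eqref{cover}, each group splits into at most $N$ unions of fibers, each lying in a ball of radius $C2^iR$. We apply Lemma \ref{green} to the restriction of $g$ to each of these sets and to each $Z_j$, and we sum. This proves \eqref{loc}.

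We return to a general $\beta'$ and take $\beta''=\beta'+2\beta_3$. Then $\nu(\beta,\beta)=\nu+|\beta_3|^2-\|\beta_3\|^2$. As $G_x\ge0$ and $\int G_x\le CD^2$, \eqref{loc} gives
$$U_\beta(x)\ge-CD^2\|\beta_3\|^2-C\mu R^2M+\sum_j\int_{B_j}(G_x-\inf_{B_j}G_x)\,(\nu-\nu_j+|\beta_3|^2).$$
The negative part $h$ of $\nu+|\beta_3|^2=|\beta|^2-\|\beta'\|^2$ is at most $\|\beta'\|^2$. By Proposition \ref{L1} and Lemma \ref{energy}, $\fint_{B_j}h\le C(\mu^{9\sigma}\|\beta'\|^2+\|\beta'\|[\beta_3])$. By Young's inequality,
$$\mu M+\Big(\fint_{B_j}h^3\Big)^{1/3}\le C\big(\mu^{3\sigma}\|\beta'\|^2+\mu^{-15\sigma}[\beta_3]^2\big).$$
H\"older's inequality and Lemma \ref{green} now give
$$U_\beta\ge-C\big(D^2\|\beta_3\|^2+b^2\mu^\sigma\|\beta'\|^2+b^2\mu^{-17\sigma}[\beta_3]^2\big).$$
Finally, $b^2[\beta_3]^2\le C\ell_2^{1/2}D^2\|\beta_3\|^2$ by Lemma \ref{energy}, and $\mu^{-17\sigma}\ell_2^{1/2}\le1$.
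\end{proof}

It remains to improve the bound in the direction of $\beta_1$. As in Guenancia's work on conic metrics \cite{Gue}, we use an upper bound for the heat kernel to control a source term that is only small in $L^1$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $s=D^2\ell_1^{\alpha_1}$. As $-\Delta U_\beta\ge-\|\beta\|^2$, we have $U_\beta\ge e^{s\Delta}U_\beta-s\|\beta\|^2$. By Corollary \ref{first} and Lemma \ref{green}, the function $U_\beta-U_{\beta-\beta_1}=\G\nu(\beta_1,2\beta-\beta_1)$ has $L^1$ norm at most $CD^2\ell_1^{3\alpha_1}\|\beta\|^2$. The heat kernel at time $s$ is at most $C(D^2/s)^2$. Hence
$$U_\beta\ge\inf U_{\beta-\beta_1}-CD^2\ell_1^{\alpha_1}\|\beta\|^2.$$

Suppose that $\ell_2\ge C^{-1}b^{-\alpha_1/2}$. As $\ell_1\le Cb^{-2}$, we have $D^2\ell_1^{\alpha_1}\le Cb^{2-\alpha_1}$. If $\ell_2$ is small, we bound $U_{\beta-\beta_1}$ by Proposition \ref{second}, using $b^2\mu^\sigma\le b^{2-2\sigma}+b^2\ell_2^\sigma$. Otherwise $b\asymp D$ and we use \eqref{trivial}.

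In the remaining case, $\ell_2$ is small and $\mu\le b^{-\alpha_1/2}$, so Proposition \ref{second} applies directly to $\beta$. In all cases we can take $\alpha=\sigma\alpha_1/4$.
\end{proof}

\section{Construction of the K\"ahler form}

We now regard $\ell_1,\ell_2,b,D$ as functions on the period domain. A tangent vector at $[\Omega]$, where $\Omega\cdot\bar\Omega=1$, is an element $\eta\in H^-\otimes\C$. We write $\Le(F)=\partial\bar\partial F(\eta,\bar\eta)$. By \eqref{c} and Theorem \ref{main}, the first two items of the Theorem follow from the next proposition, after multiplying $F$ by a constant and enlarging $C$.

\begin{prop}
There is a smooth invariant function $F\le0$ such that
$$\Le(F)+C\|\eta\|^2\ge C^{-1}\big(b^{2-2\alpha}\|\eta\|^2+b^2\ell_2^\alpha\|\eta_2\|^2+D^2\|\eta_3\|^2\big).$$
\end{prop}

\begin{proof}
We work first where $\ell_1$ is small. Put $P=\|e_1\|^{-1}$. Where $\ell_2<\kappa$, put also $Q=\|e_1\wedge e_2\|^{-1}\asymp D^2$, $t=Q/P\asymp\ell_2^{-1}$ and $y=P^2/Q\asymp b^2$. The function $Q$ is smooth. The function $P$ is smooth where $y>1$ or $\ell_2\ge\kappa$, since $e_1$ is unique up to sign there. As $e_1,e_2$ span an isotropic plane orthogonal to the polarization,
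$$P^2=\frac{\Omega\cdot\bar\Omega}{4|e_1\cdot\Omega|^2},\qquad y=\Big|\mathrm{Im}\,\frac{e_2\cdot\Omega}{e_1\cdot\Omega}\Big|.$$

To differentiate at a point, apply the Gram-Schmidt process to $e_1,e_2$ at this point, which only multiplies $P$ and $Q$ by constants. We may then assume that $e_1\cdot\Omega=1/2$ and $e_2\cdot\Omega=i/2$. Write $e_j\cdot\eta=-z_j/\sqrt2$, so that $|z_j|=\|\eta_j\|$. We find
$$\partial\log P=\frac{z_1}{\sqrt2},\quad\Le(\log P)=-\frac{\|\eta\|^2}2,\quad\partial\log y=\frac{z_1+iz_2}{\sqrt2},\quad\Le(y)=0.$$
For a function $\Sigma=P\Psi(t)$, the chain rule gives
\begin{equation}\label{levi}
\begin{aligned}
\Le(-\Sigma)&=\frac P2\big[(\Psi-t\Psi'-t^2\Psi'')|z_2|^2+(\Psi+t\Psi')\|\eta_3\|^2\big],\\
\partial\log\Sigma&=\frac1{\sqrt2}\Big(z_1-i\,\frac{t\Psi'}{\Psi}\,z_2\Big).
\end{aligned}
\end{equation}
We only use functions $\Psi$ equal to $1$ for $t\le t_0:=2/\kappa$. Then $\Sigma$ extends smoothly by $P$ to the region $\ell_2\ge\kappa$, where \eqref{levi} holds with $z_2=0$. We count this region as part of $\{t\le t_0\}$.

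Choose a smooth function $0<g\le1$, equal to $1$ for $t\le t_0$ and to $t^{-1-\alpha}$ for $t\ge2t_0$. Put
$$\Psi_1(t)=1+\int_{t_0}^t\sinh\Big(\log\frac ts\Big)(1-g(s))\frac{ds}s.$$
Then $\Psi_1-t\Psi_1'-t^2\Psi_1''=g$ and $\Psi_1'\ge0$. For $t\ge2t_0$ we have $\Psi_1=k_1t+k_2t^{-1}+k_3t^{-1-\alpha}$, with $k_1>0$. So $\Sigma_1=P\Psi_1(t)\asymp D^2$ satisfies
$$\Le(-\Sigma_1)\ge C^{-1}\big(b^2\ell_2^\alpha|z_2|^2+D^2\|\eta_3\|^2\big).$$
Let $\Psi_2>0$ be equal to $1$ for $t\le t_0$ and to $1/t$ for $t\ge2t_0$. Then $\Sigma_2=P\Psi_2(t)\asymp b^2$, and $\Le(-\Sigma_2)\ge-C\Le(-\Sigma_1)$. For $K$ large, the function
$$F=-K\Sigma_1-\Sigma_1^{1-\alpha}-\Sigma_2^{1-\alpha}$$
therefore satisfies
$$\Le(F)\ge\Le(-\Sigma_1)+C^{-1}b^{2-2\alpha}\big(|\partial\log\Sigma_1|^2+|\partial\log\Sigma_2|^2\big).$$
For $t\ge2t_0$, the last bracket controls $|z_1|^2+|z_2|^2$, because $0\le t\Psi_1'/\Psi_1\le C$ and $t\Psi_2'/\Psi_2=-1$. For $t\le2t_0$, it controls $|z_1|^2$ up to $C|z_2|^2$, while $\Le(-\Sigma_1)$ controls $b^2|z_2|^2$. This proves the inequality wherever $P$ is smooth.

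It remains to cut off. Where $y\le3$, the parameter $t$ is large, so
$$\Sigma_1=k_1Q+k_2y+k_3y(y/Q)^{\alpha/2},\qquad\Sigma_2=y.$$
We multiply $\Sigma_2^{1-\alpha}$ and the last two terms of $\Sigma_1$ by a function of $y$ equal to $0$ for $y\le2$ and to $1$ for $y\ge3$. Then $F$ becomes smooth. For $y\le3$ it satisfies $\Le(F)\ge k_1Q\|\eta_3\|^2-C\|\eta\|^2$, which suffices since $b$ is bounded there.

Finally, we multiply $F$ by a function of $\Sigma_1$ equal to $0$ below a large constant and to $1$ above twice that constant, and we extend it by zero. This only affects a region where $D$ is bounded, and there $\Le(F)\ge-C\|\eta\|^2$. The construction is invariant under the modular group.
\end{proof}

\section{Extension}

We prove the third item of the Theorem, in the original normalization of the polarization. Let $\varphi$ be the function on $X$ such that $\rho'=\om+\ddc\varphi$ is Ricci-flat on the fibers and $p_*\big(\varphi(\om^2+\om\wedge\rho'+\rho'^2)\big)=0$. Then $p_*\rho'^3=p_*\om^3\ge0$, so $\rho'\ge\rho$. Extend the Hodge line bundle algebraically to $\overline Y$ and give it a smooth metric. This gives $\om_{WP}=\gamma+\ddc\psi$, with $\gamma$ smooth on $\overline Y$ and $\psi$ smooth on $Y$. The function $\Phi=\varphi+p^*(F+C\psi)$ satisfies
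$$\om+Cp^*\gamma+\ddc\Phi\ge0\quad\text{on }X.$$

Consider a germ of algebraic curve in $\overline Y$, with parameter $t$, that lies in $Y$ for $t\ne0$. Along it, $\psi=O(\log1/|t|)$ because periods have moderate growth. By Yang Li's uniform estimate for polarized algebraic degenerations of Calabi-Yau manifolds \cite{Li}, the oscillation of the Ricci-flat potential $\varphi$ on the fiber over $t$ is $O(\log1/|t|)$. As $\varphi$ vanishes somewhere on each fiber and $F\le0$, we get $\Phi\le O(\log1/|t|)$ over the curve.

Let $E$ be a divisorial component of $\overline X\smallsetminus X$. Take algebraic local coordinates $(t,z)$ at a general point of $E$, with $E=\{t=0\}$. The previous bound holds on each curve $z=\mathrm{const}$. By Baire's theorem, there is $k$ such that $\Phi\le k\log1/|t|$ for all $z$ near some $z_0$. After adding a smooth function, $\Phi$ is plurisubharmonic. Its maximum over $\{|t|=t_1,\ |z-z_0|\le t_2\}$ is then a convex function of $(\log t_1,\log t_2)$, so its asymptotic slope as $t_1\to0$ does not depend on $t_2$. Hence the bound, with the same $k$, propagates along the connected set of points of $E$ at which $\overline X\smallsetminus X$ is smooth.

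Let $\sigma_i$ be sections of an ample Hermitian line bundle that cut out $\overline Y\smallsetminus Y$. For $k'$ large, the function $\Phi'=\Phi+k'p^*\log\sum|\sigma_i|^2$ is locally bounded above outside an analytic set of codimension two. It therefore extends to a quasi-plurisubharmonic function on $\overline X$. For $C'$ large,
$$\om+C'p^*\om_Y+\ddc\Phi'\ge p^*\om_Y.$$
On $X$, this current is a smooth form that is positive definite and Ricci-flat on the fibers. The inequality shows that it is a K\"ahler form there. \qed

\section{Some remarks}

\subsection{The role of Proposition \ref{L1}}
Without Proposition \ref{L1}, the argument gives Proposition \ref{second} without the factor $\mu^\sigma$. One would then need $g(t)\ge C^{-1}t^{-1}$ in the construction of $F$. This would add to $\Sigma_1$ a term $y\log(Q/y)$, whose Levi form after cutting off in $y$ is not controlled by $\om_{WP}$. So the small gain $\mu^\sigma$ is what makes the construction global.

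\subsection{Higher dimensional fibers}
The proof uses dimension four through (CT) and the holonomy argument of Lemma \ref{loops}. It also uses that short classes define elliptic fibrations. We do not know whether the Theorem holds, over a base of arbitrary dimension, for hyperk\"ahler or Calabi-Yau fibers of higher dimension.

\end{document}
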